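\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbf R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{prop*}{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[Horospheres and sublinear equivalences]{Volume of horospheres and sublinear equivalences of Heintze groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pallier proved that sublinearly biLipschitz equivalent purely real Heintze groups with abelian nilradicals have isomorphic diagonalizable parts. We derive this from one volume estimate on horospheres, using Fubini's theorem and Jensen's inequality in place of quasiconformal analysis. The argument also shows that it suffices for one of the two nilradicals to be abelian.
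\end{abstract}

\maketitle

A map $f\colon Y\to Y'$ between pointed metric spaces is a sublinearly biLipschitz equivalence (SBE) if there are $\lambda\geqslant 1$ and a nondecreasing function $v(r)=o(r)$ such that
\begin{equation}
\label{eq:sbe}
\lambda^{-1}d(p,q)-v(|p|+|q|)\leqslant d(f(p),f(q))\leqslant \lambda d(p,q)+v(|p|+|q|)
\end{equation}
for all $p,q\in Y$, and every point of $Y'$ lies within $v(|p|)$ of $f(p)$ for some $p\in Y$. Here $|p|$ is the distance from $p$ to the base point. One speaks of an $O(u)$-SBE when $v=O(u)$ for a prescribed sublinear function $u$.

A purely real Heintze group is a product $S=N\rtimes_\alpha\R$, where $N$ is a simply connected nilpotent Lie group and $\alpha$ is a derivation of its Lie algebra with positive real eigenvalues. Replacing $\alpha$ by its semisimple part gives a group $S_\infty$, which Cornulier showed to be $O(\log)$-SBE to $S$ \cite{Cor11}. Our purpose is to give a short proof of the following converse.

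\begin{theorem*}[Pallier \cite{Pal20b}]
If there is an SBE between two purely real Heintze groups $S$ and $S'$ whose nilradicals are abelian, then $S_\infty\simeq S'_\infty$.
\end{theorem*}

No condition is put on $v$ beyond those above, so the statement covers $O(u)$-SBEs for every admissible $u$, as in \cite{Pal20b}. It settles \cite[Question 1.16(1)]{Cor19} and is an ingredient of \cite{GP}. The quasiisometric classification of these groups is due to Xie \cite{Xie}, after Pansu \cite{Pan}; see also Carrasco Piaggio \cite{Car}.

The only earlier proof we know is the original one. It starts from the sublinearly quasiM\"obius property of boundary maps \cite{Pal20a}, then develops moduli, a conformal dimension and algebras of functions of bounded variation adapted to such maps. We work inside the groups instead. Scale $\alpha$ and $\alpha'$ to have trace $1$, and call their eigenvalues $\mu_i$ and $\mu'_j$. A coordinate unit cube in the horosphere of height $n$ has volume $e^n$, and an SBE compresses volume by at most $e^{o(n)}$. The image of the cube therefore lies, on average, at height at least $n-o(n)$. At that height a step of length $o(n)$ changes the $j$th coordinate by at most $e^{-\mu'_jn+o(n)}$, whereas $e^{\mu_in+o(n)}$ steps suffice to cross the cube in the $i$th direction. So if $\mu_i<\mu'_j$, the $j$th coordinate of the boundary map does not depend on the $i$th variable, and the theorem follows by counting dimensions.

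Apart from basic facts on Gromov boundaries, we quote only the hyperbolicity of $S$, with the usual description of its boundary, and Brouwer's invariance of domain. The method also gives a complement, which is not needed for the theorem.

\begin{prop*}
If there is an SBE between two purely real Heintze groups and one of them has abelian nilradical, then so does the other.
\end{prop*}

This answers the question raised in the introduction of \cite{Pal20b} when one of the two groups is metabelian.

\subsubsection*{Conventions, notation}
Lie groups carry left-invariant Riemannian metrics and are pointed at the identity. The choice of metric is immaterial, since any two are biLipschitz equivalent. Primed symbols refer to the target of $f$. The estimates $o(n)$ and $O(n)$, as $n\to+\infty$, are uniform in the points involved.

\section{Boundaries}

\subsection{Extension of sublinear equivalences}

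Let $f\colon Y\to Y'$ be an SBE. By \eqref{eq:sbe}, $|p|$ and $|f(p)|$ are comparable when one of them is large. For $p'\in Y'$ choose $p=g(p')$ with $d(p',f(p))\leqslant v(|p|)$. Then $|p'|$ and $|g(p')|$ are comparable in the same sense, and \eqref{eq:sbe} shows that $g$ is an SBE with
\begin{equation}
\label{eq:inverse}
d(fg(p'),p')=o(|p'|),\qquad d(gf(p),p)=o(|p|).
\end{equation}

Write $(p\mid q)=\frac12(|p|+|q|-d(p,q))$, and note that $(p\mid q)\geqslant |p|-d(p,q)$. A proper geodesic Gromov-hyperbolic space $Y$ has a metrizable compactification $Y\cup\partial_\infty Y$. A sequence $(p_k)$ in $Y$ converges to a boundary point if and only if $(p_k\mid p_l)\to\infty$, and $(q_k)$ then has the same limit if and only if $(p_k\mid q_k)\to\infty$ \cite[III.H.3]{BH}. The next lemma is Cornulier's; we include a proof for completeness.

\begin{lemma}[After {\cite[Theorem 1.7]{Cor19}}]
\label{lem:boundary}
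Let $f\colon Y\to Y'$ be an SBE between proper geodesic Gromov-hyperbolic spaces. There is a homeomorphism $\varphi\colon\partial_\infty Y\to\partial_\infty Y'$ such that $f(p_k)\to\varphi(\xi)$ whenever $p_k\to\xi\in\partial_\infty Y$.
\end{lemma}

\begin{proof}
Let $\delta>0$ be such that $(a\mid c)\geqslant\min\{(a\mid b),(b\mid c)\}-\delta$ in $Y'$, and put $L=6\lambda\delta$. By \eqref{eq:sbe} there is $C$ such that
\[
d(p,q)\leqslant L\implies (f(p)\mid f(q))\geqslant |f(p)|-d(f(p),f(q))\geqslant \frac{|p|}{2\lambda}-C.
\]
Now let $p,q$ be arbitrary. Let $p_0$ be a point of a geodesic $[p,q]$ where $|\cdot|$ is minimal, so that $R=|p_0|\geqslant(p\mid q)$. Walk along the geodesic through points $p_0,p_1,\dots,p_l=p$ in steps of length $L$, the last one possibly shorter. For $k<l$ we have $|p_k|\geqslant\max\{R,kL-R\}\geqslant(R+kL)/3$. Iterating the hyperbolicity inequality gives
\[
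(f(p_0)\mid f(p))\geqslant\min_{k<l}\big\{(f(p_k)\mid f(p_{k+1}))-(k+1)\delta\big\}\geqslant\frac{R}{6\lambda}-C-\delta.
\]
The same holds for $q$, so $(f(p)\mid f(q))\geqslant(p\mid q)/(6\lambda)-C-2\delta$.

Thus $f$ sends sequences with a common limit in $\partial_\infty Y$ to sequences with a common limit in $\partial_\infty Y'$. This defines $\varphi$, which is continuous by a diagonal argument. By \eqref{eq:inverse}, $(gf(p)\mid p)\to\infty$ as $|p|\to\infty$, and likewise for $fg$. So the boundary map of $g$ is inverse to $\varphi$.
\end{proof}

\subsection{Coordinates on Heintze groups}
\label{subsec:coordinates}

Let $S$ be a purely real Heintze group with nilradical $\R^m$. Rescaling or conjugating $\alpha$ does not change the isomorphism type of $S$ or $S_\infty$. We may therefore assume that $\alpha$ is in Jordan form in the standard basis $(e_i)$, with diagonal entries
\[
0<\mu_1\leqslant\dots\leqslant\mu_m,\qquad \mu_1+\dots+\mu_m=1.
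\]
The entries in the $i$th row and in the $i$th column of $e^{t\alpha}$ are then $e^{\mu_it}$ times polynomials in $t$ of degree less than $m$. We identify $S$ with $\R^m\times\R$, with product and left-invariant metric
\[
(x,t)(y,s)=(x+e^{-t\alpha}y,\,t+s),\qquad \|e^{t\alpha}dx\|^2+dt^2,
\]
and call $t$ the height.

By Heintze's theorem \cite{Hei}, $S$ is Gromov-hyperbolic. Its compactification is described as in the half-space model of real hyperbolic space (see e.g.\ \cite[\S 3]{Xie}). The vertical lines are the geodesics issuing from a boundary point $\omega$, and they identify the complement of $\omega$ with $\R^m\times(-\infty,+\infty]$, with the product topology. In particular $\partial_\infty S$ is the sphere $\R^m\cup\{\omega\}$.

\begin{lemma}
\label{lem:step}
If $t=O(n)$ and $d((x,t),(y,s))=o(n)$, then $|x_j-y_j|\leqslant e^{-\mu_jt+o(n)}$ for every $j$.
\end{lemma}

\begin{proof}
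Let $r$ be the distance between the two points. On a minimizing geodesic joining them the height stays within $r$ of $t$, so $\|e^{t\alpha}(x-y)\|\leqslant re^{r\|\alpha\|}\leqslant e^{o(n)}$. Multiply the vector $e^{t\alpha}(x-y)$ by the $j$th row of $e^{-t\alpha}$.
\end{proof}

\section{A length-volume estimate}
\label{sec:estimate}

Let $S$ and $S'$ be as in \S\ref{subsec:coordinates}, and let $f\colon S\to S'$ be an SBE. We may assume that $f$ is Borel, after precomposing it with a Borel map that has countable image and moves points by at most $1$. Let $\varphi$ be its boundary map. Since $\varphi$ is a homeomorphism between spheres, $m=m'$.

Fix a translate $Q\subset\R^m$ of $[0,1]^m$ that does not contain $\varphi^{-1}(\omega')$, so that $\varphi=(\varphi_1,\dots,\varphi_m)$ maps $Q$ into $\R^m$. For $x\in Q$ and $n\in\mathbf N$, write
\[
f(x,n)=(F^n(x),h^n(x))\in\R^m\times\R.
\]
If $x_k\to x$ in $Q$ and $n_k\to\infty$, then $f(x_k,n_k)\to\varphi(x)$ by Lemma \ref{lem:boundary}. As $Q$ is compact, this means that
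\begin{equation}
\label{eq:uniform}
F^n\to\varphi\quad\text{and}\quad h^n\to+\infty\quad\text{uniformly on }Q.
\end{equation}
Moreover $|(x,n)|\leqslant n+O(1)$ for $x\in Q$. Hence the additive error in \eqref{eq:sbe} is $o(n)$ on $Q\times\{n\}$, and $0\leqslant h^n\leqslant O(n)$ for large $n$.

\subsection{Volume}

\begin{lemma}
\label{lem:volume}
$\displaystyle\int_Q e^{-h^n(x)}\,dx\leqslant e^{-n+o(n)}$.
\end{lemma}

\begin{proof}
Let $D=[0,1]^{m+1}\subset S'$. We estimate in two ways the Lebesgue measure of
\[
E=\{(x,q)\in Q\times S' : q\in f(x,n)D\}.
\]
The left translate $(y,h)D=(y+e^{-h\alpha'}[0,1]^m)\times[h,h+1]$ has Lebesgue measure $e^{-h}$, because $\operatorname{tr}\alpha'=1$. So the measure of $E$ is the integral in the statement.

Now fix $q$. If $(x,q)$ and $(y,q)$ belong to $E$, then $d(f(x,n),f(y,n))\leqslant 2\operatorname{diam}D$, so $d((x,n),(y,n))=o(n)$ by \eqref{eq:sbe}. Lemma \ref{lem:step} gives $|x_i-y_i|\leqslant e^{-\mu_in+o(n)}$ for all $i$. Since $\sum\mu_i=1$, the fiber of $E$ over $q$ has measure at most $e^{-n+o(n)}$.

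Finally, for large $n$ the maps $F^n$ and $e^{-h^n\alpha'}$ are uniformly bounded on $Q$, by \eqref{eq:uniform}. So the fiber is empty unless $q\in K\times[0,O(n)]$, for a fixed compact set $K\subset\R^m$. By Fubini's theorem, $E$ has measure at most $O(n)\,e^{-n+o(n)}$.
\end{proof}

\subsection{Length}

\begin{proposition}
\label{prop:constant}
If $\mu_i<\mu'_j$, then $\varphi_j$ is constant on every segment of $Q$ parallel to $e_i$.
\end{proposition}

\begin{proof}
Fix $s\in(0,1)$ and let $Q_s=\{x\in Q: x+se_i\in Q\}$. Put
\[
M=\lceil\|e^{n\alpha}e_i\|\rceil\leqslant e^{\mu_in+o(n)}.
\]
For $x\in Q_s$, consecutive points of the chain $(x+\frac{ks}{M}e_i,n)$, $0\leqslant k\leqslant M$, are at distance at most $1$. Their images under $f$ are thus at distance $o(n)$, and Lemma \ref{lem:step}, applied in $S'$, gives
\[
|F^n_j(x+se_i)-F^n_j(x)|\leqslant e^{o(n)}\sum_{k=0}^{M-1}\exp\Big(-\mu'_j\,h^n\big(x+\tfrac{ks}{M}e_i\big)\Big).
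\]
Integrate over $Q_s$. Since $Q$ has measure $1$ and $0<\mu'_j\leqslant1$, Jensen's inequality and Lemma \ref{lem:volume} yield
\begin{align*}
\int_{Q_s}|F^n_j(x+se_i)-F^n_j(x)|\,dx
&\leqslant e^{o(n)}M\int_Qe^{-\mu'_jh^n}\\
&\leqslant e^{o(n)}M\Big(\int_Qe^{-h^n}\Big)^{\mu'_j}
\leqslant e^{(\mu_i-\mu'_j)n+o(n)}.
\end{align*}
The right-hand side tends to $0$. By \eqref{eq:uniform}, $\int_{Q_s}|\varphi_j(x+se_i)-\varphi_j(x)|\,dx=0$, and we conclude by continuity of $\varphi_j$.
\end{proof}

\section{Applications to large-scale geometry}

\subsection{Proof of the main theorem}

Keep the notation of Section \ref{sec:estimate}, and suppose that $\mu_k<\mu'_k$ for some $k$. Then $\mu_i<\mu'_j$ whenever $i\leqslant k\leqslant j$. By Proposition \ref{prop:constant}, $\varphi_k,\dots,\varphi_m$ are constant on a $k$-dimensional face of $Q$ parallel to $e_1,\dots,e_k$. So $(\varphi_1,\dots,\varphi_{k-1})$ is a continuous injection of a $k$-cube into $\R^{k-1}$, contradicting invariance of domain.

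Hence $\mu_k\geqslant\mu'_k$ for all $k$. Both families have sum $1$, so they coincide. The semisimple parts of $\alpha$ and $\alpha'$ are then the same diagonal matrix, and $S_\infty\simeq S'_\infty$. \qed

\subsection{Nonabelian nilradicals}

We now prove the Proposition of the introduction. Let $f\colon S\to S'$ be an SBE, where $S'$ has abelian nilradical and $S=N\rtimes_\alpha\R$ is arbitrary. Normalize $\alpha$ as in \S\ref{subsec:coordinates}, in an orthonormal basis $(e_i)$ of the Lie algebra of $N$, and write $e^{t\alpha}$ also for the induced automorphism of $N$. The description of the compactification holds with $N$ in place of $\R^m$, so again $\dim N=m'$. Take for $Q$ the closure of a small open ball $U\subset N$ away from $\varphi^{-1}(\omega')$, and for $dx$ the Haar measure giving $Q$ mass $1$. Two steps of Section \ref{sec:estimate} have to be adapted.

In Lemma \ref{lem:volume}, the fiber of $E$ over $q$ is contained in a set $x\cdot e^{-n\alpha}(N\cap B_r)$, where $B_r$ is the ball of radius $r=o(n)$ about the identity of $S$. As $(N\cap B_r)\times[0,1]\subset B_{r+1}$ and $S$ has at most exponential volume growth, this fiber still has measure at most $e^{-n+o(n)}$.

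In Proposition \ref{prop:constant}, replace $x+se_i$ by $x\exp(se_i)$, and $Q_s$ by the open set $\{x: x\exp([0,s]e_i)\subset U\}$. Since $dx$ is also right-invariant, the same proof shows that $\varphi_j$ is locally constant along the flow of $e_i$ in $U$ when $\mu_i<\mu'_j$.

A continuous function is locally constant along the flow of a left-invariant vector field if and only if this field annihilates it as a distribution. So the fields with this property for $\varphi_j$ on $U$ form a Lie subalgebra. Let $V_k$ be the span of the $e_i$ with $\mu_i\leqslant\mu_k$, and let $\mathfrak h_k$ be the subalgebra it generates. For $x\in U$, the map $X\mapsto\varphi(x\exp X)$ is a continuous injection near $0\in\mathfrak h_k$, and its $j$th coordinate is constant when $\mu'_j>\mu_k$. By invariance of domain,
\[
k\leqslant\dim V_k\leqslant\dim\mathfrak h_k\leqslant\#\{j:\mu'_j\leqslant\mu_k\}.
\]
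Thus $\mu'_k\leqslant\mu_k$ for all $k$, and equality holds because the sums agree. The last term above is then $\dim V_k$, so $V_k=\mathfrak h_k$. For $i\leqslant k$, the bracket $[e_i,e_k]$ lies both in $V_k$ and in the generalized eigenspace of $\alpha$ for $\mu_i+\mu_k>\mu_k$, so it vanishes. Hence $N$ is abelian. \qed

\subsection{Comparisons and comments}

\subsubsection{Earlier arguments}
The conclusion of Proposition \ref{prop:constant}, and the dimension count that follows it, are those of \cite[\S 3.1.4]{Pal20b}. The underlying idea, to compare the oscillation of a coordinate along a family of lines with a volume, is the length-volume method used on the boundary by Pansu \cite{Pan} and, through Kleiner's $Q$-variation, by Xie \cite[\S 4]{Xie}. What differs here is that Lemma \ref{lem:volume} replaces the theory of sublinearly quasisymmetric maps: about $\varphi$ itself we only use that it is a homeomorphism. Jordan blocks contribute polynomial factors, which $e^{o(n)}$ absorbs, so the reduction of \cite{Cor11} is not needed. The argument is local, so $\varphi$ need not send $\omega$ to $\omega'$.

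The closest precedent we know for working inside the space is due to Shchur \cite{Shc}. He transports a function of one coordinate by a quasiisometric embedding of a ball, at a cost exponential in the quasiisometry constants. He thereby bounds the distortion of homotopy equivalences between quotients of diagonal groups $\R^m\rtimes\R$ by lattices of $\R^m$, in terms of the single ratio $\operatorname{tr}\alpha/\mu_m$.

\subsubsection{Other Heintze groups}
The Proposition was known when one of the groups is SBE to a real hyperbolic space \cite[Theorem C]{Pal22}. For its quasiisometric counterpart, stated in terms of biLipschitz maps of boundaries, see \cite[Theorem 6.4]{KLN}. We make no claim when both nilradicals are nonabelian.

\end{document}
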